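\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\glb}{\overline{\mathfrak{gl}}}
\newcommand{\slnb}{\overline{\mathfrak{sl}}}
\newcommand{\snb}{\overline{\mathfrak{s}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
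\newcommand{\tb}{\tilde\beta}
\newcommand{\kf}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Local cocycles of Lax operator algebras]
{Local cocycles of multipoint Lax operator algebras.\\
A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lax operator algebras consist of matrix-valued meromorphic functions on a
compact Riemann surface with a prescribed behaviour at Tyurin points.
Schlichenmaier classified their local cocycles for any number of in- and
out-points. In particular, over a simple classical Lie algebra the
non-trivial almost-graded central extension is unique up to equivalence and
rescaling. This article gives a short, self-contained proof of his theorem,
including the case of $\gl(n)$ and the statements on invariance under vector
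fields. A cocycle is studied through its failure to commute with
multiplication by functions. This failure is a linear form on differentials,
and locality forces it to be a multiple of the sum of the residues at the
in-points. No induction over degrees and no Chevalley basis are used. In the
simple case the argument also yields all cocycles, local or not.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Krichever and Sheinman \cite{KS} found that the Lax operators on algebraic
curves studied in \cite{Kr}, and their orthogonal and symplectic analogues,
form Lie algebras. These \emph{Lax operator algebras} generalize the loop
algebras and the current algebras of Krichever--Novikov type. They carry an
almost-grading, and the central extensions compatible with it are described
by the so-called local cocycles. These cocycles were classified by
Schlichenmaier and Sheinman \cite{SS} for two marked points, and by
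Schlichenmaier \cite{Sch} in the multipoint case.

\smallskip
Let us sketch the result; the definitions follow in Sections~\ref{S:alg}
and~\ref{S:coc}. The Lax operator algebra $\gb$ depends on a classical Lie
algebra $\g$, a compact Riemann surface $\Sigma$, sets $I$ and $O$ of in- and
out-points, and Tyurin data. It is a module over the algebra $\A$ of
meromorphic functions with poles only in $I\cup O$. The corresponding vector
field algebra $\La$ acts on $\gb$ through a connection
$\nabla=d+[\omega,\cdot\,]$. A cycle $C_S$ separating $I$ from $O$ gives two
cocycles
\begin{equation}\label{E:intro}
\begin{aligned}
\ga_{1,\omega,C_S}(x,y)&=\frac1{2\pi\mathrm i}\int_{C_S}\tr(x\,\nabla y),\\
\ga_{2,C_S}(x,y)&=\frac1{2\pi\mathrm i}\int_{C_S}\tr(x)\,\tr(\nabla y).
\end{aligned}
\end{equation}
The main theorem of \cite{Sch} (Theorem~6.7 there, Theorem~\ref{T:main}
below) says that for simple $\g$ the first one spans the local cohomology,
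and that its multiples are the only local $\La$-invariant cocycles. For
$\gl(n)$ there is an analogous statement involving both.

The proof in \cite{Sch} works with homogeneous basis elements. One descending
induction treats the $\La$-invariant bounded cocycles. A second one, based on
a Chevalley basis and a chain of lemmas from \cite{SS}, removes the
invariance assumption. The scalar part is taken from \cite{Scoc}, and the
local case is reached by a comparison with the inverted almost-grading. The
later treatments \cite{Sh1,Sh2} simplify the construction of the algebras,
but for uniqueness they refer back to \cite{SS,Sch}.

\smallskip
The present proof rests on one expression. For a cocycle $\ga$ and $f\in\A$
we consider the \emph{defect}
\[
\ga_f(x,y)=\ga(x,fy)-\ga(fx,y).
\]
Let $\g$ be simple. There are three steps.
\begin{enumerate}
\item The defect is an invariant bilinear form, and it obeys a Leibniz rule
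in $f$. Hence $\ga_f(x,y)=\lambda(\tr(xy)\,df)$ for a linear form $\lambda$
on differentials.
\item The difference of $\ga$ and $\lambda(\tr(x\nabla y))$ has no defect,
and is therefore a coboundary.
\item If $\ga$ is local, then $\lambda$ kills the differentials holomorphic
at $I$ and those holomorphic at $O$. So it is a multiple of the integral over
$C_S$.
\end{enumerate}
In the first two steps, Nakayama's lemma reduces everything to two textbook
properties of $\g$: its derivations are inner, and its adjoint module is
irreducible. The third step is a consequence of Riemann--Roch. No result on
Lax operator algebras or on the cohomology of current algebras is assumed. As
by-products we obtain the classification of bounded cocycles and, for simple
$\g$, the whole space $\mathrm H^2(\gb,\C)$ and the perfectness of $\gb$. The
last point was left open in \cite[Section~3]{Sch}.

\smallskip
Several ingredients have predecessors. That the Tyurin conditions come from a
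$\Z$-grading of $\g$ is an observation of Vinberg, developed by Sheinman
\cite{Sh1}; Lemma~\ref{L:gauge} is a form of it. The cocycles
\eqref{E:intro} go back to \cite{KS,SS}. The outcome of the first two steps
is an analogue of Kassel's theorem \cite{Ka} on $\g\otimes\A$. Versions of
that theorem are known for certain twisted forms (Sun \cite{Su}) and for
smooth Lie algebra bundles (Janssens and Wockel \cite{JW}). Splitting a
derivation into a linear part and a derivation of the base ring is the method
of Benkart and Moody \cite{BM}, extended to twisted forms by Pianzola
\cite{Pi} and by Neher and Pianzola \cite{NP}. Invariant bilinear forms of
twisted forms were determined in \cite{NPPS}. What we need from this circle
of ideas is proved directly in Section~\ref{S:all}. Our contribution is to
apply it to Lax operator algebras and to supply the third step
(Lemma~\ref{L:key}).

\section{The algebras}\label{S:alg}

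\subsection{Functions, differentials and vector fields}

Let $\Sigma$ be a compact Riemann surface of genus $g$. Let $I$ and $O$ be
disjoint non-empty finite subsets with $N$ and $M$ elements, and put
$\Sigma^*=\Sigma\setminus(I\cup O)$. We write $\A$, $\Omega$ and $\La$ for
the spaces of meromorphic functions, 1-forms and vector fields on $\Sigma$
which are holomorphic on $\Sigma^*$. A superscript $I$ or $O$, as in $\A^I$
or $\Omega^O$, selects the elements which are also holomorphic at that set.
We use the following standard facts on curves (see e.g.\
\cite[Chapters~II and~IV]{Ha}).
\begin{itemize}
\item[(C1)] $\Sigma^*$ is a smooth affine curve. Thus $\A$ is a Dedekind
domain, its maximal ideals are the $\m_p=\{f\mid f(p)=0\}$ with
$p\in\Sigma^*$, and $\Omega$ is its module of K\"ahler differentials.
\item[(C2)] Let $S\subset\Sigma$ be finite and non-empty. Prescribe finite
initial parts of Laurent expansions at finitely many points outside $S$. Then
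there is a meromorphic function (1-form, vector field) with these expansions
and without further poles outside $S$.
\item[(C3)] Finitely many principal parts belong to a meromorphic 1-form
without further poles if and only if their residues add up to zero.
\end{itemize}
The finite sums $\sum e_k.f_k$ with $e_k\in\La$, $f_k\in\A$ form an ideal of
$\A$. By (C2) it lies in no $\m_p$. Hence we can fix $e_k$ and $f_k$ with
\begin{equation}\label{E:one}
\sum_k e_k.f_k=1.
\end{equation}

\subsection{Lax operator algebras}

Throughout, $\g$ is either $\gl(n)$ with $n\ge2$, or a simple algebra among
$\sln(n)$, $\so(n)$, $\spn(2n)$. Here $\so(n)$ consists of the skew-symmetric
matrices, and $\spn(2n)$ of the $X$ with $X^t\sigma+\sigma X=0$, for an
invertible skew-symmetric $\sigma$. We set $\kf XY=\tr(XY)$. This form is
symmetric, invariant and non-degenerate on $\g$.

The \emph{Tyurin data} are a finite, possibly empty, set $W\subset\Sigma^*$
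and for each $p\in W$ a column vector $\al=\al_p\neq0$. For $\so(n)$ one
assumes $\al^t\al=0$. (A point with $\al_p=0$, as allowed in \cite{Sch}, only
imposes holomorphy and can be dropped.)

\begin{definition}\label{D:lax}
The \emph{Lax operator algebra} $\gb$ is the space of meromorphic maps
$x:\Sigma\to\g$, holomorphic on $\Sigma^*\setminus W$, whose expansion
$x=\sum x_kw^k$ in a local coordinate $w$ at any $p\in W$ has the following
properties. The pole is at most simple (at most double for $\spn(2n)$), we
have $x_0\al\in\C\al$, and for some vector $\beta$
\begin{align*}
\gl(n),\ \sln(n):\quad& x_{-1}=\al\beta^t, && \beta^t\al=0;\\
\so(n):\quad& x_{-1}=\al\beta^t-\beta\al^t, && \beta^t\al=0;\\
\spn(2n):\quad& x_{-1}=(\al\beta^t+\beta\al^t)\sigma, && \beta^t\sigma\al=0.
\end{align*}
For $\spn(2n)$ one requires in addition $x_{-2}\in\C\,\al\al^t\sigma$ and
$\al^t\sigma x_1\al=0$.
\end{definition}

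A \emph{connection form} $\omega$ is a meromorphic 1-form with values in $\g$
(in $\gl(n)$ if $\g=\sln(n)$), holomorphic on $\Sigma^*\setminus W$, such
that at each $p\in W$
\[
\omega=(h\,w^{-1}+\omega_0+\omega_1w+\cdots)\,dw .
\]
Here $h$ is given by the formula for $x_{-1}$ with $\beta$ replaced by a
vector $\tb$ satisfying $\tb^t\al=1$ (respectively $\tb^t\sigma\al=1$). The
coefficients $\omega_0$, $\omega_1$ obey the same conditions as $x_0$, $x_1$.
Connection forms exist by (C2). In \cite{Sch} they are taken holomorphic at
$I$, which we will not need. We fix an arbitrary one and put
\[
\nabla x=dx+[\omega,x],\qquad \nabla_ex=e.x+[\omega(e),x]\quad(e\in\La).
\]

\subsection{The almost-grading}

The notion of locality refers to a decomposition
$\gb=\bigoplus_{m\in\Z}\gb_m$. We allow any decomposition for which there are
constants $B$ and $a_P,a_Q>0$ such that all $x\in\gb_m$ satisfy
\begin{equation}\label{E:grad}
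\ord_Px\ge a_Pm-B\quad(P\in I),\qquad
\ord_Qx\ge -a_Qm-B\quad(Q\in O).
\end{equation}
The homogeneous spaces of \cite[Section~3]{Sch} are defined by inequalities
of this kind, with $a_P=1$. The bounded corrections made there for
non-generic data only change $B$. For completeness, the appendix constructs
such an almost-grading for arbitrary data. We write
$\gb_{\ge k}=\bigoplus_{m\ge k}\gb_m$, and similarly $\gb_{<k}$.

\section{Module structure}\label{S:mod}

The Tyurin conditions can be removed locally by a conjugation. For
$p\in\Sigma^*$ let $w$ be a local coordinate at $p$, and let $h$ be the
residue of $\omega$ at $p$. In particular $h=0$ for $p\notin W$.

\begin{lemma}\label{L:gauge}
The matrix $h$ is diagonalizable with eigenvalues in $\{0,\pm1\}$. For a
$\g$-valued meromorphic germ $x$ at $p$, put $\Psi_px=w^hxw^{-h}$.

\noindent(a) A meromorphic map $x:\Sigma\to\g$ lies in $\gb$ if and only if
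$\Psi_px$ is holomorphic at $p$ for every $p\in\Sigma^*$.

\noindent(b) We have $\Psi_p\nabla x=d\Psi_px+[\omega_p,\Psi_px]$ with a form
$\omega_p$ holomorphic at $p$.
\end{lemma}

\begin{proof}
Only $p\in W$ needs an argument, and $\sln(n)$ is covered by $\gl(n)$. Let
$V_j$ and $\g^j$ be the $j$-eigenspaces of $h$ and $\ad h$. For $\so(n)$ we
add a multiple of $\al$ to $\tb$ to achieve $\tb^t\tb=0$; this does not
change $h$.

In all cases $V_1=\C\al$. For $\gl(n)$ the matrix $h$ is a projection with
kernel $V_0$. In the other two cases $V_{-1}=\C\tb$, and $V_0$ is the
orthogonal complement of $\al$ and $\tb$ for the defining form. As $\so(n)$
and $\spn(2n)$ are the exterior and the symmetric square of the defining
module, the non-zero $\g^j$ with $j\neq0$ consist of the following matrices.
Here $v\in V_0$ and $\beta^t\al=0$.
\[
\begin{array}{c|cccc}
 &\g^2&\g^1&\g^{-1}&\g^{-2}\\ \hline
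\gl(n)& &\al\beta^t& v\tb^t& \\
\so(n)& &\al v^t-v\al^t& v\tb^t-\tb v^t& \\
\spn(2n)&\C\al\al^t\sigma&(\al v^t+v\al^t)\sigma&
(v\tb^t+\tb v^t)\sigma&\C\tb\tb^t\sigma
\end{array}
\]
So the conditions on the polar part of $x$ say that $x_k\in\g^{\ge-k}$ for
$k<0$. The map $X\mapsto X\al$ sends $\g^j$ to $V_{j+1}$, and by the table it
is injective on $\g^j$ for $j<0$. Hence $X\al\in\C\al$ means $X\in\g^{\ge0}$.
For $\spn(2n)$ the equation $\al^t\sigma X\al=0$ means
$X\al\in V_1\oplus V_0$, that is, $X\in\g^{\ge-1}$. Altogether,
Definition~\ref{D:lax} requires exactly
\[
x_k\in\g^{\ge-k}\quad\text{for all }k .
\]
Since $\Psi_p$ multiplies the $\g^j$-component by $w^j$, this proves (a).

The formula in (b) holds with $\omega_p=\Psi_p(\omega-h\,dw/w)$. This form is
holomorphic because $\omega_k\in\g^{\ge-k}$ for all $k\ge0$.
\end{proof}

Conjugation preserves products and traces. Hence the lemma shows that $\gb$
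is a Lie algebra over $\A$, that it is stable under all $\nabla_e$, and that
\[
\tr x\in\A,\qquad \kf xy\in\A,\qquad \kf x{\nabla y}\in\Omega
\qquad(x,y\in\gb).
\]
In particular $\glb(n)=\snb(n)\oplus\slnb(n)$, where $\snb(n)=\A\cdot1$ is
the \emph{scalar subalgebra}. From the definition of $\nabla$ we get
\begin{equation}\label{E:leib}
\begin{gathered}
\nabla(fx)=df\cdot x+f\nabla x,\qquad
\nabla[x,y]=[\nabla x,y]+[x,\nabla y],\\
d\kf xy=\kf{\nabla x}y+\kf x{\nabla y},\qquad \tr\nabla x=d\tr x .
\end{gathered}
\end{equation}

\begin{proposition}\label{P:fibre}
The $\A$-module $\gb$ is finitely generated and projective. For every
$p\in\Sigma^*$ the map $x\mapsto(\Psi_px)(p)$ induces an isomorphism
$\gb/\m_p\gb\cong\g$ which respects the bracket and the form $\kf\cdot\cdot$.
\end{proposition}

\begin{proof}
Take $0\ne q\in\A$ vanishing at least twice at each point of $W$. Then
$q(\g\otimes\A)\subseteq\gb\subseteq q^{-1}(\g\otimes\A)$. So $\gb$ is
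finitely generated and torsion-free of rank $\dim\g$. Over a Dedekind domain
it is therefore projective, and $\dim\gb/\m_p\gb=\dim\g$.

It remains to see that the map is onto. Given $X\in\g$, use (C2) to find $x$
with $x=\Psi_p^{-1}X+O(w^3)$ at $p$, vanishing at least twice on
$W\setminus\{p\}$, and holomorphic elsewhere on $\Sigma^*$. Then $x\in\gb$
and $(\Psi_px)(p)=X$.
\end{proof}

\section{Cocycles}\label{S:coc}

A \emph{cocycle} is an antisymmetric $\C$-bilinear form $\ga$ on $\gb$ with
\begin{equation}\label{E:coc}
\ga(x,[y,z])=\ga([x,y],z)+\ga([z,x],y).
\end{equation}
We will also use \eqref{E:coc} for forms not known to be antisymmetric. The
\emph{coboundaries} are the forms $\delta\phi(x,y)=\phi([x,y])$ with $\phi$
linear.

\begin{definition}
A cocycle $\ga$ is \emph{$\La$-invariant} if
$\ga(\nabla_ex,y)+\ga(x,\nabla_ey)=0$ for all $e\in\La$ and $x,y\in\gb$. It
is \emph{bounded from above} (\emph{below}) if there is an $R$ with
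$\ga(\gb_k,\gb_m)=0$ for $k+m>R$ (for $k+m<R$). It is \emph{local} if it is
bounded from both sides. A cohomology class is local (bounded) if one of its
representatives is.
\end{definition}

\subsection{Geometric cocycles}

For a linear form $\lambda$ on $\Omega$ we put
\[
\ga_{1,\lambda}(x,y)=\lambda(\kf x{\nabla y}),\qquad
\ga_{2,\lambda}(x,y)=\lambda(\tr x\cdot d\tr y).
\]
Let $Z$ be the space of those $\lambda$ which vanish on $d\A$. It contains
\[
\rho=\frac1{2\pi\mathrm i}\int_{C_S}=\sum_{P\in I}\res_P
=-\sum_{Q\in O}\res_Q ,
\]
and $\rho\ne0$ by (C3). The cocycles \eqref{E:intro} are $\ga_{1,\rho}$ and
$\ga_{2,\rho}$.

\begin{proposition}\label{P:geo}
(a) For every $\lambda$, the forms $\ga_{1,\lambda}$ and $\ga_{2,\lambda}$
satisfy \eqref{E:coc}.

\noindent(b) For $\lambda\in Z$ they are $\La$-invariant cocycles.

\noindent(c) For $\lambda=\res_P$ with $P\in I$ they are bounded from above.
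For $\lambda=\rho$ they are local.
\end{proposition}

\begin{proof}
(a) Commutators have trace zero, which settles $\ga_{2,\lambda}$. By
\eqref{E:leib} and the invariance of the trace form,
\[
\kf x{\nabla[y,z]}=\kf{[x,y]}{\nabla z}+\kf{[z,x]}{\nabla y}.
\]

(b) Antisymmetry follows from \eqref{E:leib} and $\lambda(d\A)=0$. Given
antisymmetry, invariance means that $\ga(\nabla_ex,y)$ is symmetric in $x,y$.
In a local coordinate write $e=\tilde e\,\frac d{dw}$ and
$\nabla x=x'\,dw$. Then $\kf{\nabla_ex}{\nabla y}=\tilde e\kf{x'}{y'}\,dw$ is
symmetric, and so is $\tilde e\,\tr x'\tr y'\,dw$.

(c) Let $x\in\gb_k$ and $y\in\gb_m$. By \eqref{E:grad}, the forms
$\kf x{\nabla y}$ and $\tr x\cdot d\tr y$ have order at least $a_P(k+m)-B'$
at $P\in I$ and at least $-a_Q(k+m)-B'$ at $Q\in O$, with a constant $B'$.
They are holomorphic at $I$ for $k+m\gg0$ and at $O$ for $k+m\ll0$.
\end{proof}

\begin{proposition}\label{P:inv}
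An $\La$-invariant coboundary is zero.
\end{proposition}

\begin{proof}
Invariance of $\delta\phi$ says that $\phi(\nabla_ex)=0$ for all $e\in\La$
and all $x$ in the $\A$-module $[\gb,\gb]$. By \eqref{E:one}, such an $x$
equals $\sum_k\bigl(\nabla_{e_k}(f_kx)-\nabla_{f_ke_k}x\bigr)$. Hence
$\phi(x)=0$.
\end{proof}

\subsection{The defect}

For a $\C$-bilinear form $b$ on $\gb$ and $f\in\A$ we set
\[
b_f(x,y)=b(x,fy)-b(fx,y).
\]
We call $b$ \emph{balanced} if all $b_f$ vanish, that is, if $b$ is a linear
form on $\gb\otimes_\A\gb$. Coboundaries are balanced. Therefore the cocycle
$\ga=\ga_{1,\lambda}+\ga_{2,\mu}+\delta\phi$ has the defect
\begin{equation}\label{E:defect}
\ga_f(x,y)=
\begin{cases}
\lambda(\kf xy\,df), & \text{if } \tr x=\tr y=0,\\
(\lambda+n\mu)(\kf xy\,df), & \text{if } x,y\in\snb(n).
\end{cases}
\end{equation}

\section{Classification results}\label{S:class}

We start with a description which does not involve the almost-grading. Its
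proof is given in Section~\ref{S:all}.

\begin{theorem}\label{T:all}
(a) Let $\g$ be simple. Every cocycle of $\gb$ has the form
$\ga_{1,\lambda}+\delta\phi$ with a unique $\lambda\in Z$.

\noindent(b) Every cocycle of $\glb(n)$ whose restriction to $\snb(n)$ is
$\La$-invariant has the form $\ga_{1,\lambda}+\ga_{2,\mu}+\delta\phi$ with
unique $\lambda,\mu\in Z$.
\end{theorem}

The next lemma translates boundedness into a condition on $\lambda$ and
$\mu$.

\begin{lemma}\label{L:key}
Let $\ga$ be a cocycle, $\nu\in Z$, and $y\in\gb$ with $\kf yy\neq0$. Assume
that
\[
\ga_f(x,x)=\nu(\kf xx\,df)\qquad\text{for all }x\in\A y,\ f\in\A .
\]
If $\ga$ is bounded from above, then $\nu(\Omega^I)=0$. If $\ga$ is bounded
from below, then $\nu(\Omega^O)=0$.
\end{lemma}

\begin{proof}
Condition \eqref{E:grad} keeps its shape when $I$ and $O$ are exchanged and
$m$ is replaced by $-m$. So it suffices to prove the first claim.

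For large $k$ we have $\gb_{\ge k}\subseteq\gb^I$, and hence
$\gb^I=\gb_{\ge k}\oplus(\gb^I\cap\gb_{<k})$. The elements of the second
summand have poles only in $O\cup W$, and these are of bounded order by
\eqref{E:grad}. Thus $\gb_{\ge k}$ has finite codimension in $\gb^I$. In
particular $\gb^I\subseteq\gb_{\ge c}$ for some $c$. As $\ga$ is bounded from
above, we can fix a large $k$ with $\ga(\gb_{\ge k},\gb^I)=0$.

After multiplying $y$ by a non-zero function, we may assume that $y$ vanishes
at $I$. Then $\A^Iy$ is an infinite-dimensional subspace of $\gb^I$, so it
contains a non-zero $x\in\gb_{\ge k}$. The function $u=\kf xx\in\A^I$ is
non-zero and vanishes at $I$. Hence $du\ne0$. For all $f\in\A^I$ we get
\[
\nu(f\,du)=-\nu(u\,df)=-\ga_f(x,x)=-2\ga(x,fx)=0 .
\]

Now let $\eta\in\Omega^I$. The form $du$ has finitely many zeros in
$\Sigma\setminus O$, and near each of them $\eta$ has a holomorphic
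primitive. By (C2) there is a $v\in\A^I$ such that $\eta-dv$ vanishes at
these points at least to the same order as $du$. Then $\eta=dv+f\,du$ with
$f\in\A^I$, and so $\nu(\eta)=0$.
\end{proof}

We can now prove the main theorem. Note that coboundaries vanish on the
abelian algebra $\snb(n)$, so the restriction in (b) depends only on the
class.

\begin{theorem}[{\cite[Theorem~6.7]{Sch}}]\label{T:main}
Let $\omega$ be any connection form.

\noindent(a) For simple $\g$, the local cohomology classes of $\gb$ form a
one-dimensional space, spanned by the class of $\ga_{1,\omega,C_S}$. The
local $\La$-invariant cocycles are exactly the multiples of
$\ga_{1,\omega,C_S}$.

\noindent(b) The local cohomology classes of $\glb(n)$ with $\La$-invariant
restriction to $\snb(n)$ form a two-dimensional space, spanned by the classes
of $\ga_{1,\omega,C_S}$ and $\ga_{2,C_S}$. The local $\La$-invariant cocycles
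are exactly the linear combinations of these two.
\end{theorem}

\begin{proof}
The cocycles named in the theorem are local and $\La$-invariant by
Proposition~\ref{P:geo}. The uniqueness in Theorem~\ref{T:all} shows that the
class in (a) is non-zero and that the two classes in (b) are independent.

Conversely, let $\ga$ be a local cocycle, in case (b) with $\La$-invariant
restriction to $\snb(n)$. By Theorem~\ref{T:all} we can write
$\ga=\ga_{1,\lambda}+\ga_{2,\mu}+\delta\phi$, with $\mu=0$ in case (a). By
\eqref{E:defect}, Lemma~\ref{L:key} applies to $\nu=\lambda$ and any
trace-free $y$ with $\kf yy\ne0$. (Take $y=qX$ with $q$ as in the proof of
Proposition~\ref{P:fibre}, $\tr X=0$ and $\tr X^2\neq0$.) In case (b) it also
applies to $\nu=\lambda+n\mu$ and $y=1$. So $\lambda$ and $\mu$ vanish on
$\Omega^I+\Omega^O$.

If $\eta\in\Omega$ and $\rho(\eta)=0$, then (C3) gives an $\eta'\in\Omega^O$
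with the same principal parts at $I$ as $\eta$. Thus
$\eta=(\eta-\eta')+\eta'\in\Omega^I+\Omega^O$. Therefore $\lambda$ and $\mu$
vanish on $\ker\rho$ and are multiples of $\rho$.

Finally, if $\ga$ is $\La$-invariant, then so is $\delta\phi$, and
$\delta\phi=0$ by Proposition~\ref{P:inv}.
\end{proof}

The same argument gives the classification of bounded cocycles
\cite[Theorem~6.4]{Sch}.

\begin{corollary}
For simple $\g$, the classes of the $\ga_{1,\res_P}$, $P\in I$, are a basis
of the space of classes bounded from above. For $\glb(n)$, the classes of the
$\ga_{1,\res_P}$ and $\ga_{2,\res_P}$ are a basis of those among them with
$\La$-invariant restriction to $\snb(n)$. Every $\La$-invariant cocycle
bounded from above is a linear combination of the cocycles listed.
\end{corollary}

\begin{proof}
Now Lemma~\ref{L:key} shows that $\lambda$ and $\mu$ vanish on
$\Omega^I+d\A$. By (C2) this space consists of all forms without residues at
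$I$, and the $\res_P$ are linearly independent. The rest is as before.
\end{proof}

\begin{remark}
The space $\Omega/d\A$ is the first de Rham cohomology of $\Sigma^*$. So for
simple $\g$, Theorem~\ref{T:all} gives
$\mathrm H^2(\gb,\C)\cong\mathrm H_1(\Sigma^*,\C)$, of dimension $2g+N+M-1$,
whatever the Tyurin data are.
\end{remark}

\section{Cocycles without boundedness conditions}\label{S:all}

In this section we prove Theorem~\ref{T:all}.

\subsection{Passing to the fibres}

\begin{lemma}\label{L:nak}
Let $E_2\xrightarrow{\partial}E_1\xrightarrow{\pi}E_0\to0$ be a complex of
finitely generated $\A$-modules, with $E_0$ projective. If it is exact modulo
every $\m_p$, then it is exact.
\end{lemma}

\begin{proof}
By Nakayama's lemma, a finitely generated module $E$ with $E=\m_pE$ for all
$p$ is zero. Applied to the cokernel of $\pi$, this shows that $\pi$ is onto.
Then $\pi$ splits, so taking its kernel commutes with reduction modulo
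$\m_p$. Now apply Nakayama's lemma to $\ker\pi/\partial E_2$.
\end{proof}

\begin{proposition}\label{P:forms}
Let $\g$ be simple, and let $b$ be a $\C$-bilinear form on $\gb$.

\noindent(a) We have $[\gb,\gb]=\gb$, and the functions $\kf xy$ span $\A$
over $\C$.

\noindent(b) If $b$ is balanced and satisfies \eqref{E:coc}, then $b$ is a
coboundary.

\noindent(c) If $b(x,[y,z])=b([x,y],z)$ for all $x,y,z$, then
$b(x,y)=\psi(\kf xy)$ for a unique linear form $\psi$ on $\A$.
\end{proposition}

\begin{proof}
With tensor products taken over $\A$, consider the two complexes
\[
\gb^{\otimes3}\xrightarrow{\ \partial\ }\gb^{\otimes2}
\xrightarrow{[\cdot,\cdot]}\gb\to0,
\qquad
\gb^{\otimes3}\xrightarrow{\ \partial'\ }\gb^{\otimes2}
\xrightarrow{\kf\cdot\cdot}\A\to0,
\]
where
\begin{align*}
\partial(x\otimes y\otimes z)&=x\otimes[y,z]-[x,y]\otimes z-[z,x]\otimes y,\\
\partial'(x\otimes y\otimes z)&=x\otimes[y,z]-[x,y]\otimes z .
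\end{align*}
We claim that both are exact. By Lemma~\ref{L:nak} and
Proposition~\ref{P:fibre}, it suffices to check this with $\g$ and $\C$ in
place of $\gb$ and $\A$. There the right-hand maps are onto. Any linear form
on $\g\otimes\g$ can be written as $X\otimes Y\mapsto\kf X{DY}$ with a linear
map $D:\g\to\g$.
\begin{itemize}
\item It kills the image of $\partial$ if and only if
$D[Y,Y']=[DY,Y']+[Y,DY']$. Then $D=\ad T$ for some $T\in\g$, and
$\kf X{DY}=-\kf T{[X,Y]}$ factors through the bracket.
\item It kills the image of $\partial'$ if and only if $D[Y,Y']=[Y,DY']$.
Then $D$ is a scalar by Schur's lemma, and the form factors through
$\kf\cdot\cdot$.
\end{itemize}
This proves the claim, and with it (a) and (b). A form as in (c) is balanced,
because $\gb=[\gb,\gb]$ and
\[
b([x,y],fz)=b(x,[fy,z])=b(f[x,y],z).
\]
So (c) follows from the exactness of the second complex.
\end{proof}

\subsection{Simple Lie algebras}

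Let $\ga$ be a cocycle and $f\in\A$. Write down \eqref{E:coc} for the triples
$(x,y,fz)$ and $(fx,y,z)$ and subtract. The term $\ga(f[z,x],y)$ cancels, and
we are left with
\[
\ga_f(x,[y,z])=\ga_f([x,y],z).
\]
By Proposition~\ref{P:forms}(c) we have $\ga_f(x,y)=\psi_f(\kf xy)$ for a
unique linear form $\psi_f$, which depends linearly on $f$. The definition of
the defect gives $\ga_{fv}(x,y)=\ga_f(x,vy)+\ga_v(fx,y)$. Hence
\[
\psi_{fv}(u)=\psi_f(uv)+\psi_v(uf)\qquad(u,v,f\in\A).
\]
This is the relation defining the K\"ahler differentials. So by (C1) there is
a linear form $\lambda$ on $\Omega$ with $\psi_f(u)=\lambda(u\,df)$.

Now $\ga$ and $\ga_{1,\lambda}$ have the same defect
$\lambda(\kf xy\,df)$, and both satisfy \eqref{E:coc}. By
Proposition~\ref{P:forms}(b) their difference is a coboundary $\delta\phi$.
In particular $\ga_{1,\lambda}$ is antisymmetric, which by \eqref{E:leib}
means $\lambda(d\kf xy)=0$. As the $\kf xy$ span $\A$, we get $\lambda\in Z$.
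Finally, the forms $\kf xy\,df$ span $\Omega$, so \eqref{E:defect} determines
$\lambda$. This proves Theorem~\ref{T:all}(a).\qed

\subsection{The case of $\glb(n)$}

Let $\ga$ be as in Theorem~\ref{T:all}(b). By part (a) there are
$\lambda\in Z$ and a linear form $\phi$ such that the cocycle
$\ga'=\ga-\ga_{1,\lambda}-\delta\phi$ vanishes on $\slnb(n)\times\slnb(n)$.
For scalar $x$, equation \eqref{E:coc} reads $\ga'(x,[y,z])=0$. As $\slnb(n)$
is perfect, $\ga'$ vanishes on $\snb(n)\times\slnb(n)$ too. Hence
$\ga'(x,y)=c(\tr x,\tr y)$ with an antisymmetric form $c$ on $\A$.

The restriction of $\ga'$ to $\snb(n)$ is $\La$-invariant, so
$c(e.u,v)=-c(u,e.v)$ for all $e\in\La$. We use \eqref{E:one} and apply this
to the vector fields $ue_k$:
\[
c(u,v)=\sum_kc\bigl((ue_k).f_k,\,v\bigr)
=-\sum_kc\bigl(f_k,\,u\,(e_k.v)\bigr)=\mu(u\,dv),
\]
where $\mu(\eta):=-\sum_kc(f_k,\eta(e_k))$. Since
$\mu(d(uv))=c(u,v)+c(v,u)=0$, we have $\mu\in Z$ and $\ga'=\ga_{2,\mu}$. By
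\eqref{E:defect} the cocycle $\ga$ determines $\lambda$ and $\lambda+n\mu$,
hence also $\mu$. This proves Theorem~\ref{T:all}(b).\qed

\appendix
\section{Existence of the almost-grading}

The existence of an almost-grading is \cite[Theorem~3.2]{Sch}. The following
construction shows, independently of that result, that \eqref{E:grad} can be
met for all data. Let $K=\#W$. Choose $a_Q>0$ with $\sum_Qa_Q=N$, and $B>0$
with $M(B-1)\ge N+2K+2g-1$. Put
\begin{align*}
F_m&=\{x\in\gb\mid\ord_Px\ge m\text{ for all }P\in I\},\\
G_l&=\{x\in\gb\mid\ord_Qx\ge-a_Ql-B\text{ for all }Q\in O\}.
\end{align*}
A count of zeros and poles gives $F_m\cap G_l=0$ for $m>l+S_0$, where
$S_0=\lceil(2K+MB)/N\rceil$. The divisor
\[
D=-(m+1)\sum_{P\in I}P-2\sum_{p\in W}p+\sum_{Q\in O}\lfloor a_Qm+B\rfloor Q
\]
has degree at least $2g-1$. By Riemann--Roch, for each $P\in I$ there is a
function $f$ with $(f)\ge-D-P$ and $\ord_Pf=m$. The elements $fX$ with
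$X\in\g$ show that $F_m/F_{m+1}\cong\g^N$, and that $F_m\cap G_m$ maps onto
this quotient.

The images of the spaces $F_m\cap G_l$ with $l\le m$ form a finite filtration
of $F_m/F_{m+1}$. Choose a basis adapted to it, and lift each basis vector to
$F_m\cap G_l$ with $l$ minimal. Let $\gb_m$ be the span of the lifts. Then
$\gb_m\subseteq F_m\cap G_m$, which gives \eqref{E:grad}. Moreover
$F_m=\gb_m\oplus F_{m+1}$, and
$F_m\cap G_l\subseteq\gb_m+(F_{m+1}\cap G_l)$ for all $l$. Iterating the last
inclusion yields
\[
F_m\cap G_l\subseteq\bigoplus_{k=m}^{l+S_0}\gb_k .
\]
Every element of $\gb$ lies in some $F_m\cap G_l$, so $\gb=\bigoplus_m\gb_m$.
If $S_1$ is an integer with $a_QS_1\ge B$ for all $Q$, then
$[\gb_k,\gb_m]\subseteq F_{k+m}\cap G_{k+m+S_1}$. Hence the decomposition is
an almost-grading, with $\dim\gb_m=N\dim\g$.

\end{document}
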